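\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\def \R {\mathbf{R}}
\def \C {\mathbf{C}}
\def \Q {\mathbf{Q}}
\def \Z {\mathbf{Z}}
\def \F {\mathbf{F}}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\baselineskip.525cm
\title{Isospectrality and Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This note determines how far a parity law for isospectral $3$-manifolds
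extends.  Sunada's construction~\cite{sunada} starts from a manifold $M$ and
almost-conjugate subgroups $H,K$ of a finite quotient of $\pi_1(M)$, and yields
isospectral coverings $M_H$ and $M_K$.  Ruberman~\cite{ruberman} proved that if
$M$ is a closed orientable $3$-manifold, then the numbers of $2$-primary cyclic
summands in $H_1(M_H;\Z)$ and $H_1(M_K;\Z)$ have the same parity.  He called
the resulting restriction on $\pi_1(M)$ the $\CS$ condition.  His proof
compares the $\eta$ and Chern-Simons invariants, so it uses both a metric and
the dimension.

Neither is needed.  We prove that {\sl the parity law holds in $H_k$ for every
orientable Poincar\'e complex of dimension $2k+1$} (Theorem~\ref{main}); in
fact duality modulo $2$ is enough.  Without orientability the law fails in
every odd dimension at least $3$, and the same theorem computes the defect.
The law is also complete: apart from the classical consequences of duality, it
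is the only constraint on the differences between the numbers of $p$-primary
summands in the homology of $M_H$ and $M_K$, for orientable $M$ of any
dimension and any given prime $p$ (Theorem~\ref{complete}).  The main tool is a
formula for the mod $2$ semicharacteristic of an arbitrary finite covering
(Theorem~\ref{formula}).  For manifolds it allows almost-conjugacy to be
replaced by a necessary and sufficient condition for the semicharacteristics to
agree (Theorem~\ref{converse}).

For even $k$, the parity law for orientable Poincar\'e complexes follows from
the theorem of Lusztig, Milnor and Peterson~\cite{lmp} that the parity is a
Stiefel-Whitney number.  For odd $k$ there is no such formula, as lens spaces
show.  The new cases are thus dimensions $7,11,15,\ldots$, already for smooth
manifolds, and Poincar\'e complexes of dimension $3$.  The latter case settles a
point raised in~\cite{ruberman}: no orientable Poincar\'e duality group of
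dimension $3$ violates the $\CS$ condition.

The closest earlier methods are those of Lee~\cite{lee}, Stong~\cite{stong},
Davis~\cite{davis} and Davis-Milgram~\cite{davis-milgram} on semicharacteristics
of free actions.  More recently, Sawin and Wood~\cite{sawin-wood} found the
parity constraints on the cohomology of oriented $3$-manifolds with irreducible
symplectic coefficients.  In the other direction, Bartel and
Page~\cite{bp1,bp2} showed that the orders of the $p$-torsion in the homology
of Sunada pairs of $3$-manifolds can differ, for every $p$.

\section{An invariant of a covering, and a formula}
Write $\F$ for the field with two elements.  Cohomology has coefficients in
$\F$ unless others are shown, modules are finite-dimensional, $G$ is a finite
group, and $G$-sets are finite.  {\sl The letter $m$ always denotes one of the
powers $1,2,4,8,\ldots$ of two.}

\begin{defn}
A connected CW complex $X$ is a {\sl mod $2$ Poincar\'e space} of dimension $n$
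if it has a class $[X]\in H_n(X;\F)$ such that, for every $\F[\pi_1(X)]$-module
$V$ and every integer $i$, the cup product
$$
H^i(X;V)\times H^{n-i}(X;V^*)\to\F,\qquad (a,b)\mapsto\langle a\cup b,[X]\rangle
$$
is a perfect pairing of finite-dimensional spaces.  Its Wu class $v=\sum v_i$
is defined by $\langle\Sq a,[X]\rangle=\langle va,[X]\rangle$, with $v_i=0$ for
$i<0$.  We call $X$ {\sl orientable} if $v_1=0$.
\end{defn}

Closed manifolds, Poincar\'e complexes (finite or not), and classifying spaces
of Poincar\'e duality groups are examples, and they have $v_1=0$ when they are
orientable in the usual sense.

A homomorphism $\varphi:\pi_1(X)\to G$ and a $G$-set $A$ determine a possibly
disconnected covering $X_A\to X$ with fiber $A$.  For a subgroup $H$ we write
$X_H$ in place of $X_{G/H}$.  Since $H^*(X_A)=H^*(X;\F[A])$, the covering
satisfies duality with respect to the transfer $[X_A]$ of $[X]$.  Its Wu class
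is the pullback of $v$, because the transfer $\tr$ commutes with Steenrod
squares.

For the rest of this section $n=2k+1$.  The {\sl semicharacteristic} is
$$
\kappa(X;V)=\sum_{i\le k}\dim H^i(X;V)\pmod 2,\qquad \kappa(X)=\kappa(X;\F).
$$
We use the same notation for disconnected coverings.  If
$0\to V'\to V\to V''\to0$ is exact, the long exact sequence gives
\begin{equation}\label{les}
\kappa(X;V)=\kappa(X;V')+\kappa(X;V'')+
\rk\bigl(H^k(X;V'')\to H^{k+1}(X;V')\bigr).
\end{equation}
We will also use a fact of linear algebra.  If $b$ is a symmetric bilinear form
over $\F$, and $u$ is a vector with $b(a,a)=b(u,a)$ for all $a$, then
\begin{equation}\label{char}
\rk b\equiv b(u,u)\pmod 2.
\end{equation}
Indeed, modulo its radical the form is either alternating, in which case $u=0$,
or has an orthonormal basis, whose sum is $u$.

The first ingredient concerns double coverings.  For manifolds, formulas of this
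kind are in~\cite{stong}.

\begin{lemma}\label{double}
Let $Y$ be a finite covering of $X$, and let $Z\to Y$ be a double covering with
class $x\in H^1(Y)$.  Then
$\kappa(Z)=\sum_m\langle v_{k+1-m}^2\,x^{2m-1},[Y]\rangle$.
\end{lemma}
\begin{proof}
By the Gysin sequence and~\eqref{les}, $\kappa(Z)$ is the rank of multiplication
by $x$ on $H^k(Y)$.  By duality this is the rank of the form
$b(a,a')=\langle xaa',[Y]\rangle$.  The class $t=\sum_m x^m$ satisfies
$\Sq t=\sum_m(x^m+x^{2m})=x$.  Hence, for $a\in H^k(Y)$,
$$
b(a,a)=\langle\Sq(ta),[Y]\rangle=\langle vta,[Y]\rangle=b(u,a),
\quad\text{where}\quad u=\sum_m v_{k+1-m}\,x^{m-1}.
$$
Now apply~\eqref{char}.
\end{proof}

The second ingredient concerns coverings of odd degree.  The underlying idea
comes from surgery theory (compare~\cite{davis}): modulo $2$ such a covering is
a normal map of degree one, so its kernel has a quadratic structure.  We prove
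what we need directly.

Let $T$ be a $G$-set of odd cardinality, and let $U\subset\F[T]$ consist of the
vectors with coordinate sum zero.  Then $\F[T]=\F\oplus U$, orthogonally for the
standard form.  Let $V$ be an $\F[G]$-module with an invariant nondegenerate
symmetric form $b$, and give $U\otimes V$ the product form.

\begin{lemma}\label{cochain}
Let $L\subset V$ be a submodule with $L\subset L^\perp$.  If the coboundary of
$x\in C^k(X;U\otimes V)$ takes values in $U\otimes L$, then
$\langle x\cup\delta x,[X]\rangle=0$.
\end{lemma}
\begin{proof}
We use singular cochains.  Steenrod's natural higher diagonals, followed by $b$,
define $\F$-valued products $\cup_i$ of $V$-valued cochains on any covering of
$X$.  Here $\cup_0=\cup$ and $\cup_{-1}=0$.  Since $b$ is symmetric,
\begin{equation}\label{cupi}
\delta(a\cup_i a')=\delta a\cup_i a'+a\cup_i\delta a'
+a\cup_{i-1}a'+a'\cup_{i-1}a.
\end{equation}
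All products of two $L$-valued cochains vanish.

Regard $x$ as a $V$-valued cochain on $X_T$.  Let $Z$ be the covering of $X$
whose fiber is the set of ordered pairs of distinct elements of $T$, and let
$\tau$ be its free involution which reverses pairs.  Let $y$ and $y'=\tau y$ be
the pullbacks of $x$ under the two projections $Z\to X_T$.  For elements
$(u_t)$ and $(u'_t)$ of $U\otimes V$ we have $\sum_{s,t}b(u_s,u'_t)=0$, so
$\sum_t b(u_t,u'_t)=\sum_{s\ne t}b(u_s,u'_t)$.  Therefore
$$
\langle x\cup\delta x,[X]\rangle=\langle y'\cup\delta y,c_0\rangle,
$$
where $c_0$ is the transfer to $Z$ of a cycle representing $[X]$.

The cycle $c_0$ is $\tau$-invariant, and $\tau$ permutes singular simplices
freely.  So we can define chains $z_i$ and invariant cycles $c_i$ inductively by
$c_i=(1+\tau)z_i$ and $c_{i+1}=\partial z_i$.  For $i\ge-1$ put
$$
R_i=y\cup_i y'+y'\cup_{i+1}\delta y\in C^{2k-i}(Z).
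$$
As $\delta y$ and $\delta y'$ are $L$-valued, \eqref{cupi} gives, for $i\ge0$,
$$
\delta R_i=y\cup_{i-1}y'+y'\cup_{i-1}y+y'\cup_i\delta y+y\cup_i\delta y'
=(1+\tau)R_{i-1}.
$$
It follows that
$\langle R_{i-1},c_i\rangle=\langle\delta R_i,z_i\rangle
=\langle R_i,c_{i+1}\rangle$.  This number is thus independent of $i$.  It is
$\langle y'\cup\delta y,c_0\rangle$ for $i=0$, and it is zero for $i>n$.
\end{proof}

\begin{proposition}\label{odd}
With $T$ and $V$ as above, $\kappa(X;U\otimes V)$ is the sum of the numbers
$\kappa(X;U\otimes V_j)$ over the composition factors $V_j$ of $V$.
\end{proposition}
\begin{proof}
Write $h^i(V')=H^i(X;U\otimes V')$ and $f(V')=\kappa(X;U\otimes V')$ for any
module $V'$.  We use induction on $\dim V$.  Let $L\subset V$ be a simple
submodule.  If $L\cap L^\perp=0$, then $V=L\oplus L^\perp$ and we apply
induction to $L^\perp$.  Otherwise $L\subset L^\perp$.  Then $L^\perp/L$ has a
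nondegenerate form and $V/L^\perp\cong L^*$ is simple, so it is enough to prove
\begin{equation}\label{three}
f(V)=f(L)+f(L^\perp/L)+f(V/L^\perp).
\end{equation}
Consider the connecting homomorphisms
\begin{gather*}
\delta_1:h^k(V/L)\to h^{k+1}(L),\qquad
\delta_2:h^k(V/L^\perp)\to h^{k+1}(L^\perp/L),\\
\delta_3:h^k(L^\perp/L)\to h^{k+1}(L).
\end{gather*}
By~\eqref{les}, the two sides of~\eqref{three} differ by
$\rk\delta_1+\rk\delta_2$.  The map $\delta_3$ factors through $\delta_1$.  It
is also the adjoint of $\delta_2$ under Poincar\'e duality, since the two
coefficient sequences are dual to each other.

Let $\rho:h^k(V/L)\to h^k(V/L^\perp)$ be the natural map, and define a bilinear
form on $h^k(V/L)$ by
$$
\omega(a,a')=\langle\rho a\cup\delta_1a',[X]\rangle.
$$
The annihilator in $h^{k+1}(L)$ of $\im\rho=\ker\delta_2$ is $\im\delta_3$,
which lies in $\im\delta_1$.  Hence
$\rk\omega=\rk\delta_1-\rk\delta_3=\rk\delta_1-\rk\delta_2$.  A cocycle
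representing $a$ lifts to a cochain $x$ as in Lemma~\ref{cochain}, and
$\omega(a,a)=\langle x\cup\delta x,[X]\rangle=0$.  So $\omega$ is alternating,
its rank is even, and~\eqref{three} follows.
\end{proof}

We can now introduce the classes which appear in the formula.

\begin{defn}
For a $G$-set $A$, let $A^{(2)}$ be the set of ordered pairs of distinct
elements, and $\binom A2$ the set of unordered ones.  Let $x_A$ be the class of
the double covering $BG_{A^{(2)}}\to BG_{\binom A2}$.  Define
$$
\theta_m(A)=\tr\bigl(x_A^{2m-1}\bigr)\in H^{2m-1}(G),
$$
using the transfer for $BG_{\binom A2}\to BG$.
\end{defn}

\begin{theorem}\label{formula}
Let $X$ be a mod $2$ Poincar\'e space of dimension $2k+1$, and let
$\varphi:\pi_1(X)\to G$ be a homomorphism.  For every $G$-set $A$,
\begin{equation}\label{cover}
\kappa(X_A)=|A|\,\kappa(X)+
\sum_m\langle v_{k+1-m}^2\,\varphi^*\theta_m(A),[X]\rangle+\lambda_X(A),
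\end{equation}
where $\lambda_X(A)=\kappa(X_{A\times A})-|A|\,\kappa(X)$ has the following
properties.
\begin{enumerate}
\item If every element of odd order in $G$ has as many fixed points in $A$ as
in $B$, then $\lambda_X(A)=\lambda_X(B)$.
\item If $X$ is a closed smooth manifold, orientable or not, then
$\lambda_X(A)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $A\times A=A\sqcup A^{(2)}$, we have
$\kappa(X_A)=\kappa(X_{A\times A})+\kappa(X_{A^{(2)}})$.  By Lemma~\ref{double}
and the projection formula, the last term is the sum in~\eqref{cover}.

In (1), the modules $\F[A]$ and $\F[B]$ have the same Brauer character, hence
the same composition factors.  In particular $|A|=|B|$, so
$T=A\sqcup B\sqcup\{\mathrm{pt}\}$ has odd cardinality.  For this $T$,
\begin{align*}
\kappa(X;U\otimes\F[A])&=\kappa(X_{T\times A})-\kappa(X_A)
=\kappa(X_{A\times A})+\kappa(X_{A\times B}),\\
\kappa(X;U\otimes\F[B])&=\kappa(X_{T\times B})-\kappa(X_B)
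=\kappa(X_{B\times B})+\kappa(X_{A\times B}).
\end{align*}
The left sides agree by Proposition~\ref{odd}, and (1) follows.

For (2) we use the bordism argument of~\cite{lee,stong}.  If $N$ is the boundary
of a compact smooth $(2k+2)$-manifold $W$, the exact sequence of the pair and
duality show that $\kappa(N)$ is $\chi(W)$ plus the rank of the cup product form
on $H^{k+1}(W,N)$.  The class $v_{k+1}(W)$ restricts to $v_{k+1}(N)=0$, so it
lifts to some $u\in H^{k+1}(W,N)$.  By~\eqref{char},
$$
\kappa(N)=\chi(W)+\langle u^2,[W,N]\rangle.
$$
Both terms are multiplied by $d$ in a $d$-fold covering of $W$.

Now put $d=|A|$, and let $N$ be the disjoint union of $X_A$ and $d$ copies of
$X$, mapped to $BG$ through $X$.  Since $N$ covers $X$ with even degree, all
Stiefel-Whitney numbers of the map $N\to BG$ vanish.  So the map
bounds~\cite[\S17]{conner-floyd}, and $\kappa(N_A)=d\kappa(N)$.  Written out,
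this is
$$
\kappa(X_{A\times A})+d\kappa(X_A)=d\kappa(X_A)+d^2\kappa(X),
$$
which proves (2).
\end{proof}

\section{An obstruction in every odd dimension}
Subgroups $H$ and $K$ of $G$ are {\sl almost-conjugate} if
$\Q[G/H]\cong\Q[G/K]$.  More generally, a formal difference $A-B$ of $G$-sets
with $\Q[A]\cong\Q[B]$ is called a {\sl Brauer relation}.  In view of
Theorem~\ref{formula}, we have to evaluate $\theta_m$ on such relations.

The class $\theta_m$ is natural for homomorphisms of groups.  It is additive in
$A$, because the double covering is trivial over the pairs with one element in
each part of a disjoint union.  It therefore extends to formal differences.  It
vanishes on a point, and if $H$ is the kernel of a nonzero $x\in H^1(G)$, then
$\theta_m(G/H)=x^{2m-1}$.  Finally, for any subgroup $H$ and $H$-set $A$,
\begin{equation}\label{ind}
\theta_m(G\times_HA)=\tr_H^G\theta_m(A)+|A|\,\theta_m(G/H).
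\end{equation}
To see this, sort the pairs in $G\times_HA$ by their images in $G/H$.  Those
lying in a single fiber give the first term.  The others map onto
$\binom{G/H}{2}$ with degree $|A|^2$, their double covering is pulled back
under this map, and they give the second term.

We use the theorem of Tornehave and Bouc (\cite[Corollary~6.16]{bouc}; see also
\cite[\S5]{bd}).  It states that every Brauer relation of a $2$-group is an
integral combination of relations obtained, by inflation and then induction,
from the following relations of its subquotients.
\begin{enumerate}
\item For a four-group $E$, with subgroups $C_1,C_2,C_3$ of order two,
$$\Theta_E=E/1-E/C_1-E/C_2-E/C_3+2\,E/E.$$
\item For a dihedral group $D$ of order at least $8$, with center $C$ and
non-conjugate non-central subgroups $I,J$ of order two,
$$\Theta_D=D/I-D/IC-D/J+D/JC.$$
\end{enumerate}

\begin{lemma}\label{exact}
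If $\Theta$ is a Brauer relation of $G$, then $\theta_m(\Theta)$ lies in
$\Sq^1H^{2m-2}(G)$.
\end{lemma}
\begin{proof}
The image of $\Sq^1$ is preserved by transfer and inflation, and every class is
the transfer of its restriction to a Sylow $2$-subgroup.  So we may assume that
$G$ is a $2$-group.  A relation has cardinality zero, so by~\eqref{ind}
induction of relations corresponds to transfer.  It remains to treat $\Theta_E$
and $\Theta_D$.

Restriction from $H^*(E)$ to $H^*(C_1)$ is onto, so $\tr_{C_1}^E=0$, and
\eqref{ind} gives $\theta_m(E/1)=0$.  Let $a,b$ be any basis of $H^1(E)$.  All
the binomial coefficients $\binom{2m-1}{i}$ are odd, so
$$
\theta_m(\Theta_E)=a^{2m-1}+b^{2m-1}+(a+b)^{2m-1}
=\sum_{i=1}^{2m-2}a^ib^{2m-1-i}=\Sq^1g_m(a,b),
$$
where $g_m(a,b)$ is the sum of the $a^ib^j$ with $i,j$ odd and $i+j=2m-2$.

A four-subgroup $E$ of $D$ is conjugate to exactly one of $IC$ and $JC$, and has
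index two in its normalizer.  So the signed number of $E$-fixed points of
$\Theta_D$ is $\pm2$.  Since $\Theta_E$ generates the relations of $E$, the
restriction of $\Theta_D$ is $\pm\Theta_E$.  Write the symmetric polynomial
$g_m$ in terms of $a+b$ and $ab$, and substitute the Stiefel-Whitney classes of
the standard representation of $D$ on $\R^2$.  This gives a class
$\gamma\in H^{2m-2}(D)$.  On each $E$ the representation is the sum of two
characters forming a basis of $H^1(E)$.  Hence $\theta_m(\Theta_D)$ and
$\Sq^1\gamma$ agree on every four-subgroup.  These subgroups detect
$H^*(D)$~\cite[\S4]{quillen}, so the two classes are equal.
\end{proof}

For a space $Y$ with finitely generated integral homology groups, let $S_k(Y)$
be the number, modulo $2$, of cyclic summands in the $2$-primary torsion of
$H_k(Y;\Z)$.  Thus $S_1$ is the invariant $S$ of~\cite{ruberman}.  The universal
coefficient theorem gives
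\begin{equation}\label{uct}
S_k(Y)=\sum_{i\le k}\dim H^i(Y)-\sum_{i\le k}\dim_\Q H^i(Y;\Q)\pmod2.
\end{equation}

\begin{theorem}\label{main}
Let $H$ and $K$ be almost-conjugate subgroups of $G$.  Let $X$ be a mod $2$
Poincar\'e space of dimension $2k+1$, and $\varphi:\pi_1(X)\to G$ a
homomorphism.
\begin{enumerate}
\item If $X$ is orientable, then $\kappa(X_H)=\kappa(X_K)$.
\item There are classes $\gamma_m\in H^{2m-2}(G)$, depending only on $(G,H,K)$,
such that for every $X$, orientable or not,
$$
\kappa(X_H)-\kappa(X_K)=
\sum_{m\ge2}\langle v_1\,v_{k+1-m}^2\,\varphi^*\gamma_m,[X]\rangle.
$$
\item If the integral homology groups of $X_H$ and $X_K$ are finitely generated,
then both statements hold with $S_k$ in place of $\kappa$.
\end{enumerate}
The same is true of $X_A$ and $X_B$ for any Brauer relation $A-B$.
\end{theorem}
\begin{proof}
By Lemma~\ref{exact} we can write $\theta_m(A-B)=\Sq^1\gamma_m$; this is zero
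for $m=1$.  Subtract the formulas~\eqref{cover} for $A$ and $B$.  The first and
last terms on the right cancel, by part (1) of Theorem~\ref{formula}.  Since
$\Sq^1$ is a derivation, it vanishes on squares, and so
$$
\langle v_j^2\Sq^1\varphi^*\gamma_m,[X]\rangle
=\langle\Sq^1(v_j^2\,\varphi^*\gamma_m),[X]\rangle
=\langle v_1v_j^2\,\varphi^*\gamma_m,[X]\rangle.
$$
This proves (2), and hence (1).  Finally,
$H^*(X_A;\Q)=H^*(X;\Q[A])\cong H^*(X_B;\Q)$, so (3) follows from~\eqref{uct}.
\end{proof}

In dimension $3$ the theorem reads
$$
S(X_H)-S(X_K)=\langle w_1(X)\,\varphi^*\gamma_2,[X]\rangle.
$$
The $\CS$ condition on a group $\pi$ asks that
$S(\varphi^{-1}(H))=S(\varphi^{-1}(K))$ for every surjection $\varphi:\pi\to G$
and all almost-conjugate $H,K\subset G$.

\begin{corollary}\label{pd}
The fundamental group of an orientable $3$-dimensional Poincar\'e complex
satisfies the $\CS$ condition.  So does every orientable Poincar\'e duality group
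of dimension $3$, and every finite group whose cohomological period divides $4$.
\end{corollary}

For the last assertion we use Swan's theorem that such a finite group is the
fundamental group of an orientable $3$-dimensional Poincar\'e
complex~\cite{swan,wall:poincare}.  This covers the groups $Q(8a,b,c)$, for which
the condition is stated in~\cite{ruberman} with the verification omitted.

\section{A converse for manifolds}
The classes $\theta_m$ are Chern-Simons classes in disguise.  For a complex
vector bundle $\xi$, let $s_m(\xi)$ be the sum of the $m$th powers of its Chern
roots, so that $s_1=c_1$ and $s_2=c_1^2-2c_2$.  Let
$s_m(A)\in H^{2m}(G;\Z)$ be this class for the representation $\C[A]$, and let
$\beta:H^i(G)\to H^{i+1}(G;\Z)$ be the Bockstein.

\begin{lemma}\label{chern}
The $2$-primary part of $s_m(A)$ is $\beta\theta_m(A)$.
\end{lemma}
\begin{proof}
Let $p$ be a double covering with class $x$, let $c=\beta x$, and let $\xi$ be a
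complex bundle of rank $r$ on the total space.  We first check the identity
\begin{equation}\label{rr}
s_m(p_*\xi)=\tr s_m(\xi)+rc^m,
\end{equation}
a Riemann-Roch formula of the type studied by Evens and Kahn~\cite{evens-kahn}.
For $m=1$ it is the usual formula for the determinant of an induced bundle.
Modulo $2$ the general case follows by repeated squaring, since
$s_m\equiv c_1^m$ and $\tr$ commutes with Steenrod squares.  The difference of
the two sides is killed by $p^*$, and hence by $2$.  It suffices to treat the
universal base $(BU(r)\times BU(r))\times_{\Z/2}S^\infty$.  As $BU(r)$ has only
even-dimensional cells, the integral cohomology of this base is a sum of shifted
copies of $\Z$ and of $H^*(\R P^\infty;\Z)$.  There a torsion class which
vanishes modulo $2$ is zero, and~\eqref{rr} follows.

To prove the lemma we may restrict to a Sylow $2$-subgroup, and assume that $A$
is transitive.  Both classes vanish for a point.  Otherwise $A=G\times_HA'$,
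where $H$ has index two and is the kernel of $x\in H^1(G)$.  Since
$\beta(x^{2m-1})=c^m$, equation~\eqref{ind} gives
$\beta\theta_m(A)=\tr\beta\theta_m(A')+|A'|c^m$.  By~\eqref{rr}, $s_m$ satisfies
the same recursion, and we finish by induction on $|G|$.
\end{proof}

So the image of $\theta_m(A)$ in $H^{2m-1}(G;\Q/\Z)\cong H^{2m}(G;\Z)$ is the
$2$-primary part of the Chern-Simons class associated with $s_m$ of the flat
bundle $\C[A]$.  Formula~\eqref{cover} thus takes over, in all odd dimensions,
the role played in~\cite{ruberman} by the congruence of Atiyah, Patodi and
Singer~\cite{aps}.

\begin{theorem}\label{converse}
Fix $n=2k+1$, and let $A$ and $B$ be any $G$-sets.
\begin{enumerate}
\item The equality $\kappa(M_A)=\kappa(M_B)$ holds for all closed orientable
smooth $n$-manifolds $M$ and all $\varphi:\pi_1(M)\to G$ if and only if
$|A|\equiv|B|\pmod 2$ and $s_m(A)-s_m(B)$ has odd order for every $m\le k+1$
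with $m\equiv k+1\pmod2$.
\item It holds for all closed smooth $n$-manifolds and all $\varphi$ if and only
if $|A|\equiv|B|\pmod2$ and $\theta_m(A)=\theta_m(B)$ for every $m\le k+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
The sphere shows that $|A|\equiv|B|$ is necessary, so assume this, and put
$\epsilon_m=\theta_m(A-B)$.  By Theorem~\ref{formula},
\begin{equation}\label{diff}
\kappa(M_A)-\kappa(M_B)=\sum_m\langle v_{k+1-m}^2\,\varphi^*\epsilon_m,[M]\rangle.
\end{equation}

(1) On an orientable manifold the odd Wu classes vanish, because
$\Sq^{2i+1}=\Sq^1\Sq^{2i}$.  So only the listed values of $m$ contribute.  By
Lemma~\ref{chern}, the condition on $s_m$ says that $\epsilon_m$ is the
reduction of an integral class, necessarily of finite order.  Each $v_j^2$ is a
polynomial in the classes $w_i^2=c_i(TM\otimes\C)\bmod2$, so it also has an
integral lift.  An integral class of finite order vanishes on the integral
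fundamental class, and the condition is sufficient.

Conversely, take the least listed $m$ with $\beta\epsilon_m\ne0$.  By the
universal coefficient theorem, $\epsilon_m$ is nonzero on some element of
$H_{2m-1}(G;\Z)$.  An odd multiple of any integral homology class is represented
by a closed oriented smooth manifold~\cite[\S15]{conner-floyd}.  Passing to a
component, we get $N^{2m-1}\to BG$ on which $\epsilon_m$ is nonzero.
By~\eqref{diff} for $N$ and the choice of $m$, we have
$\kappa(N_A)\ne\kappa(N_B)$.  Put $M=N\times\C P^{k+1-m}$.  The
semicharacteristic is half the total mod $2$ Betti number, and the second factor
has odd total Betti number.  Hence $\kappa(M_A)\ne\kappa(M_B)$.

(2) Sufficiency is clear from~\eqref{diff}.  For necessity, take the least $m$
with $\epsilon_m\ne0$.  Every mod $2$ homology class is represented by a closed
smooth manifold~\cite[\S17]{conner-floyd}, so $\epsilon_m$ is nonzero on some
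$N^{2m-1}\to BG$.  Argue as before with $M=N\times\R P^{2(k+1-m)}$.
\end{proof}

For orientable $3$-manifolds, only the parity of the degree and the $2$-primary
part of $c_1^2-2c_2$ matter.  In all dimensions, the condition in (1) holds as
soon as the permutation characters agree on elements of $2$-power order.

\section{Some examples}
For a prime $p$, let $G=\GL_3(\Z/p)$, and let $A=G/H$ and $B=G/K$ be the sets of
points and of lines in the projective plane over $\Z/p$.  A matrix and its
transpose have eigenspaces of the same dimensions, so $H$ and $K$ are
almost-conjugate; this is a classical example.  Let $E\cong(\Z/p)^2$ be the group
of translations of an affine chart.  Under $E$, the set $A$ consists of $p+1$
fixed points and one free orbit.  The set $B$ consists of one fixed point and
$p+1$ orbits of size $p$, one for each subgroup of order $p$.

\begin{example}
Orientability cannot be dropped in any odd dimension $n\ge3$.  Take $p=2$ and
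$N=\R P^{n-1}\times S^1$, and map $\pi_1(N)$ onto $E$.  Then $\kappa(N)=1$,
while an $S^{n-1}$-bundle over the circle has $\kappa=0$.  The covering $N_A$
consists of three copies of $N$ and one such bundle, and $N_B$ of two copies of
$N$ and two such bundles.  Let $M$ be the connected sum of $N$ with enough
copies of $S^1\times S^{n-1}$ that the homomorphism extends to a surjection onto
$G$.  The connected seven-fold coverings $M_H$ and $M_K$ arise from $N_A$ and
$N_B$ by the same number of $0$-surgeries, each of which changes $\kappa$ by
one.  Hence $\kappa(M_H)\ne\kappa(M_K)$ and $S_k(M_H)\ne S_k(M_K)$.  In
particular, the group of a closed non-orientable $3$-manifold can violate the
$\CS$ condition.
\end{example}

The same subgroups show that there is no further law of this kind.  Fix $p$, and
let $t_i(M)$ be the number of cyclic summands in the $p$-primary torsion of
$H_i(M;\Z)$.  For a closed orientable $n$-manifold, duality gives
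$t_i=t_{n-1-i}$.  So it is enough to consider $1\le i\le q$, where
$q=\lfloor(n-1)/2\rfloor$.

\begin{theorem}\label{complete}
Fix $n\ge3$ and a prime $p$.  Consider the vectors
$$
\bigl(t_i(M_K)-t_i(M_H)\bigr)_{1\le i\le q}\in\Z^q,
$$
where $M$ is a closed orientable smooth $n$-manifold and $H,K$ are
almost-conjugate subgroups of a finite quotient of $\pi_1(M)$.  If
$n\equiv1\pmod4$, or if $n\equiv3\pmod4$ and $p=2$, these are exactly the vectors
whose last entry is even.  In all other cases every vector occurs.
\end{theorem}
\begin{proof}
For $p=2$ the restriction is Theorem~\ref{main}.  For $p$ odd and
$n\equiv1\pmod4$ it is classical: the linking form is skew-symmetric, so $t_q$
is even.

For the constructions we use the group $G$ and the sets $A,B$ above.  Connected
sum of base manifolds adds the vectors, since $0$-surgeries on the oriented
coverings do not affect torsion.  Composing $\varphi$ with the inverse transpose
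exchanges $A$ and $B$, and changes the sign.  So it suffices to realize
generators.  Write $e_1,\ldots,e_q$ for the standard basis of $\Z^q$.

Let $\nu=\sum_{g\in E}g$.  The cokernel of $\nu$ on $\Z[E/C]$ has cyclic torsion
of order $|C|$.  So the cokernel of $\nu$ has $p+1$ cyclic $p$-primary summands
on $\Z[A]$, and $p+2$ on $\Z[B]$.  Choose a finitely generated free group $\Phi$
mapping onto $G$, and let $\alpha\in\Z[\Phi]$ be a sum of lifts of the elements
of $E$.

Suppose first that $2i+2\le n$.  Take the wedge of $S^i$ with a bouquet of
circles having group $\Phi$, and attach an $(i+1)$-cell along $\alpha\cdot[S^i]$
to get a complex $Y$.  (If $i=1$, send the extra circle to $1\in G$, and attach
along the corresponding product of its conjugates.)  The only torsion in
$H_*(Y_A;\Z)$ is in degree $i$, and is that of the cokernel of $\nu$ on $\Z[A]$;
likewise for $B$.  Embed an $(i+1)$-dimensional simplicial model of $Y$ in
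$\R^{n+1}$, and let $M$ be the boundary of a smooth regular neighborhood.  The
map $M\to Y$ is $(n-i-1)$-connected, and $n-i-2\ge q$.  It therefore induces
isomorphisms on $\pi_1$ and on the homology of the coverings through degree $q$.
This realizes $e_i$.

It remains to treat the last coordinate when $n=2q+1$.  Let $P$ be a square
matrix over $\Z[\Phi]$.  Start with the orientable $(n+1)$-dimensional
$1$-handlebody with group $\Phi$.  By Wall's
construction~\cite[proof of Theorem~5.8]{wall:surgery}, we can attach
$(q+1)$-handles along null-homotopic spheres to get a manifold $W$ with
equivariant intersection matrix $\Lambda=P+(-1)^{q+1}\overline{P}^{\,t}$.  (For
$q=1$ the attaching link is made from an unlink by clasps along loops
representing the terms of $P$.)  The boundary $M$ of $W$ is connected, and
$\pi_1(M)$ maps onto $\Phi$.  In the exact sequence
$$
H_{q+1}(W_A;\Z)\to H_{q+1}(W_A,M_A;\Z)\to H_q(M_A;\Z)\to H_q(W_A;\Z)
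$$
the last group is free, and the first map is $\Lambda$ acting on a sum of copies
of $\Z[A]$.  So the torsion of $H_q(M_A;\Z)$ is that of the cokernel of this
map; likewise for $B$.  Since $\bar\nu=\nu$, the matrix
$P=\left(\begin{smallmatrix}0&\alpha\\0&0\end{smallmatrix}\right)$ realizes
$2e_q$.  If $q$ and $p$ are both odd, take $P=(\alpha)$.  Then $\Lambda$ acts as
$2\nu$, and this realizes $e_q$.
\end{proof}

\begin{example}\label{swanex}
The term $\lambda_X$ in~\eqref{cover} can be nonzero.  Let $G$ be the symmetric
group on three letters, and let $X$ be a $3$-dimensional Poincar\'e complex with
fundamental group $G$~\cite{swan}.  Let $A$ be the set of letters, and let $B$ be
the union of a point and the transitive $G$-set with two elements.  For each
subgroup $H$ we have $\kappa(X_H)=1+\dim H^1(H)$, so $\kappa(X_A)=0$ and
$\kappa(X_B)=1$.  But $A$ and $B$ are isomorphic over a Sylow $2$-subgroup, so
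$\theta_m(A)=\theta_m(B)$ for all $m$.  Hence $\lambda_X(A)\ne\lambda_X(B)$.
Thus Theorem~\ref{converse} does not extend to Poincar\'e complexes.  We also
recover Milnor's theorem~\cite{milnor} that $G$ is not the fundamental group of a
closed $3$-manifold, which by Corollary~\ref{pd} the $\CS$ condition cannot
detect.
\end{example}

\begin{remarks}
The relation between the $\CS$ condition and surgery obstructions was left open
in~\cite{ruberman}, and Theorem~\ref{formula} describes it.  Suppose that
$M\to X$ is a degree one normal map from a closed smooth manifold, and let
$\sigma(A)=\kappa(M_A)-\kappa(X_A)$ be the semicharacteristic of its kernel with
coefficients in $\F[A]$.  The characteristic numbers in~\eqref{cover} are the
same for $M$ and $X$, so
$$
\lambda_X(A)=\sigma(A)-|A|\,\sigma(\mathrm{pt}).
$$
Thus $\lambda_X$ is an obstruction to surgery, and Example~\ref{swanex} shows
that it is nontrivial.  It cancels, however, when almost-conjugate subgroups are
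compared.  Finally, all of our arguments use an unbranched covering of a common
base.  They make no claim about isospectral pairs of other origins, or about the
question in~\cite{ruberman} of whether the spectrum determines the Chern-Simons
invariant.
\end{remarks}

\end{document}
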